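\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\newtheorem{conj}[thm]{\bf Conjecture}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\numberwithin{equation}{section}

\begin{document}
\title[Equicomposable strings]
{The number of equicomposable binary strings and products of periodic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acharya, Das, Milenkovic, Orlitsky and Pan conjectured a formula for the largest number of binary strings of length $n$ with a common multiset of substring compositions, and proved it when $n+1$ is a prime power or twice a prime power. The formula is established here when $n+1$ is a product of at most three primes, and when $n+1=p^aq^b$, where $q$ is odd, $p$ and $-1$ generate the units modulo $q^b$, and $32\nmid n+1$. The conjecture is not proved for all $n$, but the exponent in the known divisor bound is reduced by about one half. The proofs use periodic integer sequences whose termwise products agree with their convolution products.
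\end{abstract}

\maketitle

\section{Introduction}
The composition of a binary string records how many $0$'s and $1$'s it contains. Two strings are called {\it equicomposable} if the compositions of their contiguous substrings form the same multiset. This notion was introduced by Acharya, Das, Milenkovic, Orlitsky and Pan \cite{ADMOP} as a model for sequencing by mass spectrometry, and it has since been used in coding for polymer-based storage \cite{PGM}. Recovering a string from this multiset is a special case of the turnpike problem, in which a set is to be recovered from its differences \cite{RS,SSL}.

Let $E_n$ be the largest number of mutually equicomposable strings of length $n$. For $N=2^{e_0}p_1^{e_1}\cdots p_k^{e_k}$ with distinct odd primes $p_i$, put
\begin{equation*}
\kappa(N)=\lfloor e_0/2\rfloor+e_1+\cdots+e_k,\qquad \Omega(N)=e_0+e_1+\cdots+e_k,
\end{equation*}
and let $d(N)$ be the number of divisors of $N$. It is shown in \cite{ADMOP} that
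\begin{equation}\label{known}
2^{\kappa(n+1)}\leq E_n\leq \min\left\{\,2^{d(n+1)-1},\ (n+1)^{1.23}\,\right\}.
\end{equation}
The authors of \cite{ADMOP} proved that the lower bound is attained when $n+1$ is a prime power or twice a prime power, and conjectured that
\begin{equation}\label{formula}
E_n=2^{\kappa(n+1)}
\end{equation}
for every $n$.

In this paper we prove (\ref{formula}) for two further classes of lengths, and we improve the first upper bound in (\ref{known}).

\begin{thm}\label{main}
Let $n\geq 1$ and $N=n+1$.
\begin{itemize}
\item[(1)] If $\Omega(N)\leq 3$, then $E_n=2^{\kappa(N)}$.
\item[(2)] Suppose that $N=p^aq^b$ for distinct primes $p,q$ with $q$ odd, that $p$ and $-1$ generate $(\Z/q^b\Z)^\times$, and that $a\leq 4$ if $p=2$. Then $E_n=2^{\kappa(N)}$.
\item[(3)] For every $n$, we have $E_n\leq 2^{(d(N)+\Omega(N)-1)/2}$.
\end{itemize}
\end{thm}

For instance, (2) applies to $N=3^a5^b$ and $N=3^a7^b$ for all $a$ and $b$, and to $N=3p^a$ for every prime $p\geq 5$. By Dirichlet's theorem, each odd prime $q$ has infinitely many partners $p$ for which (2) applies with arbitrary exponents. The smallest length for which $n+1$ is neither a prime power nor twice one is $n=11$. The smallest length covered neither by those cases nor by Theorem \ref{main} is $n=59$. We emphasize that we do not prove (\ref{formula}) in full.

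We now describe the method. The strings equicomposable with $s$ are obtained by reversing irreducible factors of a polynomial $P_s(x,y)$ \cite{ADMOP}. The bound $2^{d(N)-1}$ comes from the restriction of these factors to the line $x=y$, where they become products of cyclotomic polynomials. We use also their derivatives across this line. Each non-palindromic factor then gives an $N$-periodic integer sequence, and the sequences $F$ and $G$ of two different factors satisfy
\begin{equation}\label{key}
\sum_{j\geq 0}F_jG_jz^j=(1-z)\Bigl(\sum_{j\geq 0}F_jz^j\Bigr)\Bigl(\sum_{j\geq 0}G_jz^j\Bigr)
\end{equation}
(Proposition \ref{system}). All three parts of Theorem \ref{main} come from comparing the poles of the two sides. For (3) we compare their positions, and for (2) we compare their orders after reduction modulo $p$. For (1) we regard (\ref{key}) as a linear equation for $F$ over $\Q(z^L)$, where $L$ is a period of $G$, and bound the dimension of its solution space.

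Section 2 recalls the factorization theorem of \cite{ADMOP}. In Section 3 we construct the periodic sequences and prove part (3). Part (2) is proved in Section 4, and part (1) in Section 5.

\section{Strings and generating polynomials}
\subsection{}
Let $s=s_1\cdots s_n\in\{0,1\}^n$ and $N=n+1$. For $0\leq i\leq n$, put $w_i(s)=s_1+\cdots+s_i$. The {\it generating polynomial} of $s$ is
\begin{equation*}
P_s(x,y)=\sum_{i=0}^{n}x^{i-w_i(s)}y^{w_i(s)}.
\end{equation*}
It determines $s$, and $P_s(z,z)=(1-z^N)/(1-z)$. For $A\in\Z[x,y]$, put
\begin{equation*}
A^*(x,y)=x^{\deg_xA}\,y^{\deg_yA}A(x^{-1},y^{-1}).
\end{equation*}
We call $A$ {\it palindromic} if $A^*=A$.

\subsection{}
The only results that we take from \cite{ADMOP} are the lower bound in (\ref{known}) and the following theorem. It is the analogue for strings of the description of homometric sets by Rosenblatt and Seymour \cite{RS}.

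\begin{thm}[\cite{ADMOP}]\label{flip}
Let $P_s=A_1\cdots A_r$ be the factorization into irreducible polynomials in $\Z[x,y]$ with constant term $1$. The generating polynomials of the strings equicomposable with $s$ are exactly the products obtained by replacing some of the $A_c$ by $A_c^*$.
\end{thm}

Let $\nu(s)$ be the number of non-palindromic $A_c$, counted with multiplicity. At most $2^{\nu(s)}$ strings are equicomposable with $s$. Hence (\ref{formula}) holds for $n$ if $\nu(s)\leq\kappa(N)$ for all $s$ of length $n$.

\section{Admissible systems}
\subsection{}
Let $X=(X_j)_{j\in\Z}$ be an $N$-periodic sequence of rational numbers. We write
\begin{equation*}
X_j=\sum_{\xi^N=1}\widehat{X}(\xi)\,\xi^j,\qquad
X(z)=\sum_{j\geq0}X_jz^j=\sum_{\xi^N=1}\frac{\widehat{X}(\xi)}{1-\xi z},
\end{equation*}
and denote the mean $\widehat{X}(1)$ by $\overline{X}$. The {\it spectrum} of $X$ is the set of $\xi\neq1$ with $\widehat{X}(\xi)\neq0$. It is stable under Galois conjugation. So it is also the set of poles of $X(z)$ other than $1$, and it is determined by the set $D(X)$ of the orders of its elements. We write $X\odot Y$ for the termwise product $(X_jY_j)_{j\in\Z}$.

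For sequences denoted by $F,G,H$, the letters $f,g,h$ always stand for their difference sequences, so that $f_j=F_j-F_{j-1}$.

A finite set $\cF$ of non-zero $N$-periodic integer sequences is called an {\it admissible system of period $N$} if
\begin{itemize}
\item[(A1)] $F_0=0$ and $F_{-1-j}=F_j$ for $F\in\cF$ and $j\in\Z$,
\item[(A2)] $f_j\in\{0,\pm1\}$ for $F\in\cF$, and $f_jg_j=0$ for distinct $F,G\in\cF$, for all $j\in\Z$,
\item[(A3)] for every non-empty $T\subset\cF$,
\begin{equation*}
\sum_{j\geq0}\Bigl(\prod_{F\in T}F_j\Bigr)z^j=\frac{1}{1-z}\prod_{F\in T}f(z).
\end{equation*}
\end{itemize}
By (A1), we have
\begin{equation}\label{sym}
f_{-j}=-f_j,\qquad f(z)=(1-z)F(z),\qquad f(z^{-1})=f(z),\qquad f(1)=\overline{F}.
\end{equation}
In particular, (A3) for $T=\{F,G\}$ is the identity (\ref{key}). The sequence $f$ has mean $0$ and the same spectrum as $F$.

\begin{prop}\label{system}
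For $s\in\{0,1\}^n$, there is an admissible system of period $N=n+1$ with $\nu(s)$ members.
\end{prop}
\pf Let $A_1,\ldots,A_\nu$ be the non-palindromic factors of $P_s$, and put $R_c=A_c^*/A_c$. By Theorem \ref{flip}, each $T\subset\{1,\ldots,\nu\}$ gives a string $s^T$ with
\begin{equation}\label{product}
P_{s^T}=P_s\prod_{c\in T}R_c.
\end{equation}
Let $F^c$ be the $N$-periodic sequence with $F^c_i=w_i(s^{\{c\}})-w_i(s)$ for $0\leq i\leq n$. Then $F^c_0=0$, and $F^c\neq0$ because $R_c\neq1$.

Substitute $x=z$, $y=ze^t$ and expand in $\Q(z)[[t]]$. Then $P_s=\sum_iz^ie^{tw_i(s)}$, and (\ref{product}) for $T=\{c\}$ gives
\begin{equation*}
R_c=1+t\,r_c(z)+O(t^2),\qquad
r_c(z)=\frac{1-z}{1-z^N}\sum_{i=0}^nF_i^cz^i=(1-z)F^c(z).
\end{equation*}
Since $R_c(x^{-1},y^{-1})=R_c(x,y)^{-1}$, we have $r_c(z^{-1})=r_c(z)$. Equivalently, $F^c_{n-i}=F^c_i$. This proves (A1), and it follows that $r_c(z)=f^c(z)$.

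The coefficient of $t$ in (\ref{product}) shows that
\begin{equation}\label{additive}
w_i(s^T)=w_i(s)+\sum_{c\in T}F^c_i.
\end{equation}
Thus $s_j+\sum_{c\in T}f^c_j\in\{0,1\}$ for all $T$ and $1\leq j\leq n$. Also $f^c_0=0$. This proves (A2), and shows that the $F^c$ are distinct.

Finally, we compute $\sum_{U\subset T}(-1)^{|T\setminus U|}P_{s^U}$ by means of (\ref{additive}) and of (\ref{product}). We obtain
\begin{equation*}
\sum_{i=0}^nz^ie^{tw_i(s)}\prod_{c\in T}\bigl(e^{tF^c_i}-1\bigr)=P_s\prod_{c\in T}(R_c-1).
\end{equation*}
The coefficient of $t^{|T|}$, divided by $1-z^N$, is (A3). \qed

\begin{ex}{\rm
Let $s=01001101$. Then $P_s=(1+x+xy)(1+x^2y+x^3y^3)$, and reversing the first or the second factor gives $10010110$ or $01101001$. On $0\leq j\leq 8$ the two sequences are
\begin{equation*}
F=(0,1,0,0,1,0,0,1,0),\qquad G=(0,0,0,1,1,1,0,0,0).
\end{equation*}
We have $f(z)=z/(1+z+z^2)$ and $g(z)=z^3/(1+z^3+z^6)$, so that $D(F)=\{3\}$ and $D(G)=\{9\}$. Both sides of (\ref{key}) are equal to $z^4/(1-z^9)$.}
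\end{ex}

\subsection{}
In the rest of the paper, $\cF$ denotes an admissible system of period $N$.

\begin{lem}\label{basic}
Let $F\in\cF$. Then $D(F)$ is a non-empty set of divisors of $N$ greater than $2$. If $G$ is another member of $\cF$, then
\begin{itemize}
\item[(1)] $D(F)\cap D(G)=\emptyset$ and $D(F\odot G)\subset D(F)\cup D(G)$,
\item[(2)] for $F'=F-\overline{F}$ and $G'=G-\overline{G}$, we have
$$(F'\odot G')(z)=(1-z)F'(z)G'(z)\neq0.$$
\end{itemize}
\end{lem}
\pf The sequence $F$ is not constant, since it is non-zero and $F_0=0$. The root $-1$ is not in its spectrum, since $f$ is odd. The left-hand side of (\ref{key}) has only simple poles, and each pole of the right-hand side is a pole of $F(z)$ or $G(z)$. This gives (1). The identity (\ref{key}) is bilinear, and it holds whenever one of the two sequences is constant. This gives (2). \qed

\begin{prop}\label{general}
We have $|\cF|\leq(d(N)+\Omega(N)-1)/2$.
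\end{prop}
\pf Suppose that $D(F)=\{k\}$ and $D(G)=\{l\}$ for distinct $F,G\in\cF$. We claim that one of $k,l$ divides the other. If not, some prime occurs to a higher power in $k$ than in $l$, and another occurs to a higher power in $l$ than in $k$. Then the product of a root of unity of order $k$ and one of order $l$ has order different from $k$ and $l$. So the two sides of the identity in Lemma \ref{basic} (2) have no common pole. This is impossible, because the generating function of a non-zero periodic sequence has a pole.

Hence the number $m$ of members with $|D(F)|=1$ is at most $\Omega(N)$. Since the sets $D(F)$ are disjoint, we have $m+2(|\cF|-m)\leq d(N)-1$. \qed\vskip 2mm

Theorem \ref{main} (3) follows from Propositions \ref{system} and \ref{general}.

\section{Reduction modulo a prime}
\subsection{}
Fix a prime $p$, and write $N=p^eN'$ with $p\nmid N'$. Let $X$ be an $N$-periodic sequence over $\F_p$. The poles of $X(z)$ in $\overline{\F}_p$ are $N'$-th roots of unity, and their orders are at most $p^e$. For $X\neq0$, let $M(X)$ be the largest order of a pole, and let $Z(X)$ be the set of poles of that order.

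The next lemma is a standard fact on products of linear recurring sequences (cf. \cite{ZM}).

\begin{lem}\label{hadamard}
Let $X$ and $Y$ be non-zero, with $M(X)=a+1$ and $M(Y)=b+1$.
\begin{itemize}
\item[(1)] Every pole of $(X\odot Y)(z)$ has order at most $a+b+1$.
\item[(2)] If some pole has order $a+b+1$, then $p\nmid\binom{a+b}{a}$.
\end{itemize}
\end{lem}
\pf By partial fractions, $(X_j)_{j\geq0}$ is a linear combination of sequences $\binom{j+k}{k}\zeta^j$ with $k\leq a$, whose generating functions are $(1-\zeta z)^{-k-1}$. The same holds for $Y$ with $b$ in place of $a$. As a polynomial in $j$, the product $\binom{j+k}{k}\binom{j+l}{l}$ is an integral linear combination of the $\binom{j+i}{i}$ with $i\leq k+l$, and the coefficient for $i=k+l$ is $\binom{k+l}{k}$. Both assertions follow. \qed

\subsection{}
Each $F\in\cF$ remains non-constant modulo $p$, because $f$ takes a value $\pm1$. We define $M(F)$ and $Z(F)$ by means of this reduction, and we call $F$ {\it central} if $Z(F)=\{1\}$. Let $o_p(N')$ be the number of orbits on $(\Z/N'\Z)\setminus\{0\}$ of the multiplicative group generated by $p$ and $-1$.

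\begin{prop}\label{modp}
The system $\cF$ has at most $o_p(N')$ non-central members and at most $e$ central members.
\end{prop}
\pf Let $F,G\in\cF$ be distinct, and suppose that $\zeta\in Z(F)\cap Z(G)$ with $\zeta\neq1$. Modulo $p$, the right-hand side of (\ref{key}) has a pole of order $M(F)+M(G)$ at $\zeta$. This contradicts Lemma \ref{hadamard} (1). So the sets $Z(F)\setminus\{1\}$ are disjoint. Each of them is stable under $\zeta\mapsto\zeta^p$, since $F(z)$ is defined over $\F_p$, and under $\zeta\mapsto\zeta^{-1}$ by (\ref{sym}). This proves the first bound.

Let $F$ be central. Then $M(F)\geq2$, for otherwise $F$ would be constant modulo $p$. Hence $f(z)$ has a pole at $1$ modulo $p$. On the other hand, $f(z)\prod_{k\in D(F)}\Phi_k(z)$ is a polynomial with integer coefficients, where $\Phi_k$ is the $k$-th cyclotomic polynomial. So $p$ divides $\Phi_k(1)$ for some $k\in D(F)$, which means that $k$ is one of $p,p^2,\ldots,p^e$. The second bound now follows from Lemma \ref{basic} (1). \qed\vskip 2mm

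For $p=2$, the symmetry in (A1) and the disjointness in (A2) give more.

\begin{prop}\label{two}
If $p=2$ and $e\leq4$, then $\cF$ has at most $\lfloor e/2\rfloor$ central members.
\end{prop}
\pf We work modulo $2$. For central $F$, put $a(F)=M(F)-1$, so that $0<a(F)<2^e$. The function $f(z)$ has a pole of order $a(F)$ at $1$, and none of higher order. By (\ref{sym}), it is a rational function of $z+z^{-1}=(1+z)^2/z$. Hence $a(F)$ is even.

Let $F$ and $G$ be distinct central members. By (\ref{key}), $(F\odot G)(z)$ has a pole of order $a(F)+a(G)+1$ at $1$. By Lemma \ref{hadamard} (2) and Lucas' theorem, the binary expansions of $a(F)$ and $a(G)$ have no common non-zero digit. This proves the proposition for $e\leq2$. If it fails for $e=3$ or $e=4$, then the values of $a$ are $2,4$ or $2,4,8$, respectively. So it is enough to exclude the case $a(F)=2$, $a(G)=4$.

Put $K=2N'$. Since $1-z^K=(1-z^{N'})^2$, the sequence $f$ is $K$-periodic, while $F$ is not. Therefore
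\begin{equation*}
F_K=f_1+\cdots+f_K=1.
\end{equation*}
In the same way, $g$ is $2K$-periodic and its sum over a period is $1$. Since $g_{-j}=g_j$ and $g_0=0$, this sum equals $g_K$. Thus $g_K=1$, and $f_K=0$ by (A2).

Multiply (\ref{key}) by $1-z$ and take the coefficient of $z^K$. We get
\begin{equation*}
\sum_{i=0}^{K}f_{K-i}\,g_i=F_KG_K-F_{K-1}G_{K-1}=F_Kg_K+f_KG_{K-1}=1.
\end{equation*}
But $f_{K-i}=f_{-i}=f_i$, so the sum on the left is $0$ by (A2). This is a contradiction. \qed\vskip 2mm

\noindent{\bfseries Proof of Theorem \ref{main} (2).} The group generated by $p$ and $-1$ is the full group of units modulo $q^b$, so $o_p(q^b)=b$. By Propositions \ref{modp} and \ref{two}, an admissible system of period $p^aq^b$ has at most $a+b$ members if $p$ is odd, and at most $\lfloor a/2\rfloor+b$ members if $p=2$. This number is $\kappa(N)$ in both cases. We conclude by Proposition \ref{system} and (\ref{known}). \qed

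\begin{rem}{\rm
The hypothesis on $p$ and $-1$ is needed in this argument because $\Phi_{q^i}$ may split modulo $p$. Two members of $\cF$ could then have their poles of largest order at different primitive $q^i$-th roots of unity. Without the hypothesis, Proposition \ref{modp} still gives $E_n\leq2^{\,e+o_p(N')}$.}
\end{rem}

\section{Periods with at most three prime factors}
\subsection{}
We return to characteristic zero, and begin with three elementary lemmas.

\begin{lem}\label{descent}
Let $L$ divide $N$, and let $\cF'\subset\cF$ be such that $f(z)\in\Q(z^L)$ for all $F\in\cF'$. Then there is an admissible system of period $N/L$ with $|\cF'|$ members.
\end{lem}
\pf For $F\in\cF'$, the sequence $f$ is supported on $L\Z$. So $F$ is constant on each block $\{Lj,\ldots,Lj+L-1\}$. The sequence $(F_{Lj})_{j\in\Z}$ has difference sequence $(f_{Lj})_{j\in\Z}$, and these sequences inherit (A1) and (A2). Multiplying (A3) by $1-z$ and replacing $z^L$ by $z$ gives (A3) for them. \qed

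\begin{lem}\label{coprime}
Let $\alpha$ and $\beta$ be odd rational-valued functions on two abelian groups, such that $\alpha(u)+\beta(v)\in\{0,\pm1\}$ for all $u$ and $v$. Then $\alpha=0$ or $\beta=0$. Consequently, for $F\in\cF$, the set $D(F)$ is not a union of two non-empty sets whose least common multiples are coprime.
\end{lem}
\pf Since $\alpha(0)=\beta(0)=0$, both functions take values in $\{0,\pm1\}$. If both are non-zero, then both take the value $1$, and the sum takes the value $2$. A splitting of $D(F)$ as in the statement would express $f$ as a sum of two non-zero odd sequences with coprime periods. By the Chinese remainder theorem, this contradicts the first assertion. \qed

\begin{lem}\label{value}
Let $G\in\cF$ with $D(G)=\{2m\}$, where $m>1$ is odd. Then $g(\xi)\neq\overline{G}$ for every root of unity $\xi$ of order $m$.
\end{lem}
\pf The function $(g(z)-\overline{G})\Phi_{2m}(z)$ is a non-zero polynomial over $\Q$ of degree at most $\deg\Phi_{2m}=\deg\Phi_m$. It vanishes at $1$ by (\ref{sym}), so it is not divisible by $\Phi_m$. \qed

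\subsection{}
Let $G\in\cF$ be $L$-periodic, and put $\lambda=z^L$. Every $v\in\Q(z)$ has a unique expression $v=\sum_{i=0}^{L-1}v_i(\lambda)z^i$ with $v_i\in\Q(\lambda)$. We put
\begin{equation*}
G\odot v=\sum_{i=0}^{L-1}G_i\,v_i(\lambda)z^i,\qquad
\cK(G)=\{\,v\in\Q(z)\,|\,G\odot v=g(z)v\,\}.
\end{equation*}
On power series, this operation is the termwise product with $G$. The set $\cK(G)$ is a vector space over $\Q(\lambda)$, and by (A3)
\begin{equation}\label{kernel}
\frac{1}{1-z}\prod_{F\in T}f(z)\in\cK(G)\qquad\text{for all }T\subset\cF\setminus\{G\},
\end{equation}
including $T=\emptyset$.

Consider the elements $v\in\cK(G)$ for which all $v_i$ are regular at $\lambda=1$. Let $V(G)$ be the $\Q$-space of the polynomials $\sum_iv_i(1)z^i$ obtained from them. These elements form a saturated submodule, hence a direct summand, of a free module over the local ring of $\Q[\lambda]$ at $\lambda=1$. Therefore
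\begin{equation*}
\dim_{\Q}V(G)=\dim_{\Q(\lambda)}\cK(G).
\end{equation*}
Let $\phi\in V(G)$ come from $v$, and let $\xi^L=1$. Both $v$ and $G\odot v$ are regular at $z=\xi$, and $v(\xi)=\phi(\xi)$. So the equation $G\odot v=g(z)v$ gives
\begin{align}
\phi(\xi)&=0&&\text{if $\xi$ is in the spectrum of $G$},\label{fiber1}\\
g(\xi)\phi(\xi)&=\sum_{\eta^L=1}\widehat{G}(\eta)\,\phi(\xi\eta)&&\text{otherwise}.\label{fiber2}
\end{align}
Note that $\phi$ is determined by its values at the $L$-th roots of unity.

\begin{prop}\label{rank}
Let $G\in\cF$, and let $p$ be an odd prime.
\begin{itemize}
\item[(1)] If $D(G)=\{L\}$ with $L=p$ or $L=4$, then $f(z)\in\Q(z^L)$ for every $F\in\cF\setminus\{G\}$.
\item[(2)] If $2p\in D(G)\subset\{p,2p\}$ and $L=2p$, then $\dim_{\Q(\lambda)}\cK(G)\leq2$.
\end{itemize}
\end{prop}
\pf (1) By (\ref{kernel}), it suffices to show that $\phi\in V(G)$ is determined by $\phi(1)$. For $L=p$ this follows from (\ref{fiber1}). Let $L=4$. Then $(G_0,G_1,G_2,G_3)=(0,\varepsilon,\varepsilon,0)$ with $\varepsilon=\pm1$, so $g(-1)=-\varepsilon/2$ and $\overline{G}=\varepsilon/2$. We have $\phi(\pm\sqrt{-1})=0$ by (\ref{fiber1}), and $\widehat{G}(-1)=0$. Hence (\ref{fiber2}) at $\xi=-1$ reads $g(-1)\phi(-1)=\overline{G}\phi(-1)$, and $\phi(-1)=0$.

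(2) We show that $\phi$ is determined by $\phi(1)$ and $\phi(-1)$. By (\ref{fiber1}), it vanishes at the roots of order $2p$, and also at those of order $p$ if $p\in D(G)$. Suppose that $D(G)=\{2p\}$, and let $\xi$ have order $p$. For $\eta$ of order $2p$, the product $\xi\eta$ has order $2p$ unless $\eta=-\xi^{-1}$. So (\ref{fiber2}) becomes
\begin{equation*}
\bigl(g(\xi)-\overline{G}\bigr)\phi(\xi)=\widehat{G}(-\xi^{-1})\,\phi(-1).
\end{equation*}
The first factor is non-zero by Lemma \ref{value}. \qed

\subsection{}
We can now treat all periods with at most three prime factors.

\begin{thm}\label{three}
If $\Omega(N)\leq3$, then $|\cF|\leq\kappa(N)$.
\end{thm}
\pf We use induction on $N$. Assume that $|\cF|>\kappa(N)$. Throughout, $p,q,r$ denote odd primes, which are distinct unless stated otherwise.\vskip 1mm

\noindent\textsc{Step 1.} No member $G$ has $D(G)=\{L\}$ with $L$ an odd prime or $L=4$. Indeed, Proposition \ref{rank} (1) and Lemma \ref{descent} would give an admissible system of period $N/L$ with $|\cF|-1$ members, whereas $\kappa(N/L)=\kappa(N)-1$.

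The odd primes and $4$ are pairwise coprime. So by Lemma \ref{coprime}, every $D(F)$ contains a composite number other than $4$. Hence $|\cF|$ is at most the number $c(N)$ of such divisors of $N$. We have $c(N)=0$ for $N=1,2,4,p$, and the remaining values are as follows.
\begin{equation*}
\begin{array}{c|cccccccccc}
N&8&2p&p^2&pq&p^3&4p&p^2q&2p^2&2pq&pqr\\ \hline
c(N)&1&1&1&1&2&2&3&3&4&4\\
\kappa(N)&1&1&2&2&3&2&3&2&2&3
\end{array}
\end{equation*}
Only the last three columns are compatible with our assumption.\vskip 1mm

\noindent\textsc{Step 2.} Let $N=2pq$, where we allow $q=p$. We claim that no member $G$ has $D(G)\subset\{p,2p\}$.

Suppose that $G$ is such a member. Then $2p\in D(G)$ by Step 1. Since $|\cF|\geq3$, we may choose two other members $F$ and $H$. By (\ref{kernel}) and Proposition \ref{rank} (2), the functions $1$, $f(z)$, $h(z)$ and $f(z)h(z)$ span a space of dimension at most $2$ over $\Q(z^{2p})$.

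If neither $f(z)$ nor $h(z)$ lies in $\Q(z^{2p})$, then they generate the same quadratic extension of it. The cyclic extension $\C(z)/\C(z^{2p})$ has only one quadratic subextension, namely $\C(z^p)$. So $f(z),h(z)\in\Q(z^p)$. Lemma \ref{descent} then gives an admissible system of period $2q$ with two members, contrary to the induction hypothesis.

We may therefore assume that $h(z)\in\Q(z^{2p})$. The set of poles of $h(z)$ is non-empty and does not contain $1$. It is stable under Galois conjugation and under multiplication by $2p$-th roots of unity. Since $N/2p$ is prime, it consists of all $N$-th roots of unity $\xi$ with $\xi^{2p}\neq1$. By Lemma \ref{basic}, this forces $D(F)=\{p\}$, contrary to Step 1. The claim is proved.

For $N=2p^2$, at most two of the sets $D(F)$ meet $\{p^2,2p^2\}$. So the claim disposes of this case.\vskip 1mm

\noindent\textsc{Step 3.} Let $N=2pq$ with $p\neq q$. Some member $G$ has $D(G)\subset\{p,2p,q,2q\}$. Write $g=g'+g''$, where $g'$ and $g''$ are odd sequences with $D(g')\subset\{p,2p\}$ and $D(g'')\subset\{q,2q\}$. Both are non-zero by Step 2.

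Each parity class in $\Z/N\Z$ is stable under negation, and may be identified with $\Z/p\Z\times\Z/q\Z$. By Lemma \ref{coprime}, one of $g'$ and $g''$ vanishes on it. Thus $g'$ is supported on one parity class and $g''$ on the other. Their spectra are then stable under multiplication by $-1$, so that $D(G)=\{p,2p,q,2q\}$.

It follows that there are members $F$ and $H$ with $D(F)=\{pq\}$ and $D(H)=\{2pq\}$. Let $\xi$ have order $pq$. The product of a root of odd order and a root of order $2pq$ has even order, so
\begin{equation*}
\widehat{F\odot H}(\xi)=\overline{H}\,\widehat{F}(\xi).
\end{equation*}
Comparing residues at $z=\xi^{-1}$ in $(F\odot H)(z)=h(z)F(z)$, we obtain $h(\xi^{-1})=\overline{H}$. This contradicts Lemma \ref{value}.\vskip 1mm

\noindent\textsc{Step 4.} Let $N=pqr$. Then $|\cF|=4$, and each $D(F)$ contains exactly one composite number. Let $G$ and $F$ be the members with $pq\in D(G)$ and $pr\in D(F)$. By Lemma \ref{coprime},
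\begin{equation*}
D(G)\subset\{p,q,pq\},\qquad D(F)\subset\{p,r,pr\}.
\end{equation*}
These sets are disjoint, so after interchanging $q$ and $r$ if necessary we have $p\notin D(F)$.

Put $F'=F-\overline{F}$. Write $G=G^0+G^1$, where $G^0$ is $p$-periodic and $G^1\neq0$ has mean $0$ and $D(G^1)\subset\{q,pq\}$. In
\begin{equation*}
F\odot G=\overline{F}\,G+F'\odot G^0+F'\odot G^1,
\end{equation*}
the first two terms have periods $pq$ and $pr$. The last term involves only roots of unity of order divisible by $qr$. By Lemma \ref{basic} (1), we get
\begin{equation}\label{vanish}
F'\odot G^1=0.
\end{equation}
Choose $j$ with $G^1_j\neq0$. The sequences $G^1$ and $F'$ have periods $pq$ and $pr$. By (\ref{vanish}) and the Chinese remainder theorem, $F'$ vanishes on $j+p\Z$.

Take $L=pq$. By (\ref{kernel}), $F'(z)$ is a non-zero element of $\cK(G)$. After multiplying it by a suitable power of $\lambda-1$, we obtain a non-zero $\phi=\sum_i\phi_iz^i\in V(G)$ with $\phi_i=0$ for $i\equiv j\pmod p$. By (\ref{fiber1}), $\phi$ vanishes at the roots of order $pq$. So $\phi_i$ is the sum of a function of $i$ modulo $p$ and a function of $i$ modulo $q$. The second function is constant, because $\phi_i$ vanishes on a class modulo $p$. Thus $i\mapsto\phi_i$ is $p$-periodic and non-constant, and $\phi(\xi)\neq0$ for some $\xi$ of order $p$.

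By (\ref{fiber1}) again, $p\notin D(G)$. Hence $G^1=G-\overline{G}$, and (\ref{vanish}) contradicts Lemma \ref{basic} (2). \qed\vskip 2mm

Theorem \ref{main} (1) follows from Theorem \ref{three}, Proposition \ref{system} and (\ref{known}).

Our arguments have used no property of strings beyond (A1)--(A3). This leads to the following statement, which would imply (\ref{formula}) for all $n$.

\begin{conj}
For every $N\geq1$, an admissible system of period $N$ has at most $\kappa(N)$ members.
\end{conj}

\end{document}
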